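\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\mathrm e}

\begin{document}

\title[A short proof of the local sum conjecture in two dimensions]{A short proof of the local sum conjecture in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Wright proved a sharp form of the Denef--Sperber local sum conjecture in two variables, with the decay given by the height and the Varchenko exponent of the phase. We give a short proof of their theorem which starts from the definitions. It needs no resolution of singularities, no Puiseux series, no existence theorem for adapted coordinates and no form of Weil's bound.
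\end{abstract}

\maketitle

\section{Introduction}

For a polynomial $\phi\in\Z[X_1,\ldots,X_n]$, a prime $p$ and an integer $s\ge1$, the \emph{local sum} is
\[
S_0(\phi,p^s)\ =\ p^{-sn}\sum_{\substack{x\in(\Z/p^s\Z)^n\\ x\equiv0\ (\mathrm{mod}\ p)}}e^{2\pi i\phi(x)/p^s}.
\]
Denef and Sperber \cite{DS} conjectured that $|S_0|\le Cs^{n-1}p^{-\sigma s}$ for all but finitely many $p$, where $\sigma$ is the complex oscillation index of $\phi$ at the origin and $C$ depends only on $\phi$. They treated phases which are nondegenerate for their Newton polyhedron, under a side condition later removed by Cluckers \cite{C1}.

With the log canonical threshold in place of $\sigma$, the bound was proved in every dimension by Cluckers, Musta\c{t}\u{a} and Nguyen \cite{CMN}. They use resolution of singularities, Denef's formula for Igusa's zeta function and the Minimal Model Program. For $n=2$, Veys \cite{Veys} replaced the last of these by a study of the resolution graph. See \cite{NV} for three variables.

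In two variables, Fraser and Wright \cite{FW} obtained a finer estimate by more elementary means. It involves the height $h(\phi)$ and the Varchenko exponent $\nu(\phi)\in\{0,1\}$, which govern the decay of the real oscillatory integral with phase $\phi$. Both are defined in Section \ref{sec:def}.

\begin{theorem}[Fraser--Wright]\label{main}
Let $\phi\in\Z[X,Y]$ be nonconstant, with $\nabla\phi(0,0)=0$. There are a finite set of primes $\mathcal P$ and a constant $C$, both depending only on $\phi$, such that for all $p\notin\mathcal P$ and $s\ge1$,
\[
|S_0(\phi,p^s)|\ \le\ C\,s^{\nu}\,p^{-s/h(\phi)}.
\]
Here $\nu=\nu(\phi)$ if $\phi\notin\mathcal E$, and $\nu=1$ if $\phi\in\mathcal E$.
\end{theorem}

The class $\mathcal E$ consists of the polynomials whose principal part is a constant times a power of a quadratic form irreducible over $\Q$. As explained in \cite{FW}, the exception is needed, and the theorem implies the conjecture for $n=2$.

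Our purpose is to give a short and self-contained proof of Theorem \ref{main}. It simplifies the proof in \cite{FW} at three points.

First, \cite{FW} changes variables by a rational version of the algorithm of Ikromov and M\"uller \cite{IM}. This rests on Weierstrass preparation and clusters of Puiseux roots, and it may fail to terminate. We compare the multiplicities of roots with the fixed number $h(\phi)$, rather than with the Newton distance in the current coordinates. The shears which remove a root of larger multiplicity then have bounded degree, and it is enough to take one of maximal degree. The resulting coordinates need not be adapted.

Second, \cite{FW} estimates the sum face by face, according to the position of each face relative to the bisectrix, with an exact computation at the vertex $(1,1)$. We show that each of the main terms is $O(p^{-s/h(\phi)})$ and then count the terms by one convexity argument.

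Third, \cite{FW} relies on Weil's bound, on a theorem of Cluckers for sums over finite fields (see \cite{C2}), and on a higher order Hensel lemma. We use only the mean square argument of Mordell \cite{M} and the recursion of Hua \cite{H}, and we give both in full.

Several ingredients are borrowed. The decomposition \eqref{decomp} is that of \cite{DS}. Shearing along a root of high multiplicity goes back to Varchenko \cite{V}; see also \cite{PSS,IM}. The rationality of such a root, and the way in which $\mathcal E$ and a vertex arise in the borderline case, are taken from \cite{IM,W,FW}. Inequality \eqref{shift} is a special case of one in \cite{C1}. Proposition \ref{finite}(a) is Mordell's theorem, and Proposition \ref{hua} is a version of an estimate of Cochrane and Zheng \cite{CZ}. No result from these papers is assumed below.

\subsection*{Notation}
We write $A\lesssim B$ or $A=O(B)$ when $|A|\le CB$ for a constant $C$ depending only on $\phi$ and on the coordinates, which are fixed in terms of $\phi$. A bar denotes reduction mod $p$, and $e_p(t)=e^{2\pi it/p}$.

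\section{Outline of the paper}

Section \ref{sec:def} contains the definitions. In Section \ref{sec:red} we reduce Theorem \ref{main} to a change of variables and a basic bound. The bound is proved in Section \ref{sec:bound} and the change of variables is found in Section \ref{sec:cov}. Two auxiliary estimates, in the style of Mordell and Hua, are proved in Section \ref{sec:aux}.

\section{Definitions and preliminaries}\label{sec:def}

Subtracting a constant from $\phi$ does not change $|S_0|$, so we assume $\phi(0,0)=0$.

\subsection*{The Newton polyhedron and the height}
Let $f=\sum c_{\alpha,\beta}x^\alpha y^\beta$ be a nonzero convergent power series with $f(0,0)=0$. Its \emph{Newton polyhedron} $\Gamma(f)$ is the convex hull of the quadrants $(\alpha,\beta)+\mathbb R_{\ge0}^2$ with $c_{\alpha,\beta}\ne0$. The \emph{Newton distance} is the least $d$ with $(d,d)\in\Gamma(f)$. The smallest face containing $(d,d)$ is the \emph{principal face}, and the terms of $f$ on it form the \emph{principal part}.

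The \emph{height} $h=h(\phi)$ is the supremum of the Newton distances of $\phi$ over all real-analytic coordinate systems at the origin. If $\phi$ vanishes to order $m\ge2$, all these distances lie in $[m/2,m]$. Hence $1\le h<\infty$. A system with distance $h$ is called \emph{adapted}.

\subsection*{The Varchenko exponent and the class $\mathcal E$}
We have $\nu(\phi)=1$ if $h\ge2$ and the principal face is a vertex in some adapted system. Equivalently, $h\ge2$ and $(h,h)$ is a vertex of the Newton polyhedron in some system. Otherwise $\nu(\phi)=0$.

An irreducible quadratic form $Q$ contains both $x^2$ and $y^2$. So $\phi\in\mathcal E$ exactly when the homogeneous part of $\phi$ of lowest degree is $cQ^k$, with $Q$ irreducible over $\Q$.

\subsection*{Transforms and weights}
A \emph{transform} of $\phi$ is a polynomial $f=\phi\circ\Phi$, where $\Phi$ is a composition of maps in $GL_2(\Q)$ and shears $(x,y)\mapsto(x,y+\xi x^b)$ with $\xi\in\Q$ and $b\in\Z_{\ge1}$. For a weight $\ell=(l_1,l_2)\in\mathbb R_{>0}^2$, put $|\ell|=l_1+l_2$ and
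\[
N(\ell)=N_f(\ell)=\min_{t\in\Gamma(f)}\ell\cdot t,\qquad
f_\ell=\sum_{l_1\alpha+l_2\beta=N(\ell)}c_{\alpha,\beta}x^\alpha y^\beta .
\]
By the definition of $h$, every transform satisfies $(h,h)\in\Gamma(f)$. Therefore
\begin{equation}\label{H}
N(\ell)\ \le\ h\,|\ell|\qquad\text{for all }\ell\in\mathbb R_{>0}^2 .
\end{equation}

\subsection*{Roots}
Call $\ell=(a,b)$ \emph{primitive} if $a$ and $b$ are coprime positive integers. In that case $f_\ell$ is a monomial times a rational binary form in $y^a$ and $x^b$, so
\begin{equation}\label{factor}
f_\ell=c\,x^\alpha y^\beta\prod_{j=1}^r(y^a-\xi_jx^b)^{k_j},\qquad
N(\ell)=a\alpha+b\beta+ab\sum_{j=1}^rk_j,
\end{equation}
with distinct nonzero algebraic numbers $\xi_j$. We call the $\xi_j$ the \emph{roots} of $f_\ell$ and the $k_j$ their \emph{multiplicities}. A conjugate of a root is a root of the same multiplicity, and interchanging $x$ and $y$ preserves the multiplicities. We have $r\ge1$ only for the finitely many primitive normals to the compact edges of $\Gamma(f)$.

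\subsection*{The sum as an integral}
For $t\in\Q_p$ put $\e(t)=e^{2\pi it'}$, where $t'\in\Z[1/p]$ and $t-t'\in\Z_p$. Give $\Z_p$ Haar measure $1$. For $f\in\Z_p[x,y]$, the function $\e(p^{-s}f)$ is constant on residue classes mod $p^s$, so
\[
S_0(f,p^s)=\iint_{(p\Z_p)^2}\e(p^{-s}f(x,y))\,dx\,dy .
\]

\section{A reduction of Theorem \ref{main} to a basic bound}\label{sec:red}

We consider three conditions on a transform $f$, with $\ell$ ranging over primitive weights.
\begin{itemize}
\item[(A)] Every root of every $f_\ell$ has multiplicity at most $h$.
\item[(B)] The point $(h,h)$ is not a vertex of $\Gamma(f)$.
\item[(C)] If $f_\ell$ has a root of multiplicity $k\ge2$, then $k<h$ or $N(\ell)<h|\ell|$.
\end{itemize}

\begin{theorem}\label{cov}
Some transform of $\phi$ satisfies {\rm(A)}. If $\nu(\phi)=0$ and $\phi\notin\mathcal E$, it can be chosen to satisfy {\rm(B)} and {\rm(C)} as well.
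\end{theorem}

\begin{theorem}\label{basic}
Let $f$ be a transform satisfying {\rm(A)}. For all but finitely many $p$ and all $s\ge1$, we have $S_0(f,p^s)\lesssim s\,p^{-s/h}$. If {\rm(B)} and {\rm(C)} also hold, then $S_0(f,p^s)\lesssim p^{-s/h}$.
\end{theorem}

Let $f=\phi\circ\Phi$ be given by Theorem \ref{cov}. For all but finitely many $p$, the polynomial maps $\Phi$ and $\Phi^{-1}$ have coefficients in $\Z_p$. Since they fix the origin, they permute the points of $(\Z/p^s\Z)^2$ which are $0$ mod $p$. Thus $S_0(\phi,p^s)=S_0(f,p^s)$, and Theorem \ref{main} follows from Theorem \ref{basic}.

\section{Proof of Theorem \ref{basic}}\label{sec:bound}

We use two estimates whose proofs are postponed to Section \ref{sec:aux}.

\begin{proposition}\label{finite}
{\rm(a)} If $g\in\F_p[y]$ has degree $k$ with $1\le k<p$, then
\[
\Bigl|\sum_{y\in\F_p}e_p(g(y))\Bigr|\le k\,p^{1-1/k}.
\]
{\rm(b)} Let $\ell$ be primitive and suppose that $f_\ell$ is not a monomial. For all but finitely many $p$,
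\[
\sum_{x,y\in\F_p^*}e_p(f_\ell(x,y))\lesssim p^{3/2}.
\]
If the roots of $f_\ell$ are simple and $N(\ell)<2|\ell|$, this sum is $O(p)$.
\end{proposition}

\begin{proposition}\label{hua}
Let $g\in\Z_p[y]$ and $y_0\in\Z_p$. Suppose that $\bar g'$ vanishes at $\bar y_0$ to order exactly $\mu$, where $0\le\mu\le p-2$. Then for every integer $L\ge2$,
\[
\Bigl|\int_{y_0+p\Z_p}\e(p^{-L}g(y))\,dy\Bigr|\le2\mu\,p^{-L/(\mu+1)}.
\]
In particular the integral is zero when $\mu=0$.
\end{proposition}

Discarding finitely many primes, we assume that $p>\deg f$ and that the nonzero coefficients of $f$ are units in $\Z_p$. For each primitive $\ell$ with $r\ge1$ in \eqref{factor}, we also assume that $p\nmid N(\ell)$, that the $\xi_j$ remain distinct and nonzero mod $p$, and that Proposition \ref{finite}(b) applies. Since $a\le\deg f<p$, it follows that for $x_0\in\F_p^*$ each zero of $\bar f_\ell(x_0,\cdot)$ in $\F_p^*$ has one of the multiplicities $k_j$.

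Splitting the integral according to the valuations of $x$ and $y$, we get
\begin{equation}\label{decomp}
S_0(f,p^s)=\sum_{\ell\in\Z_{\ge1}^2}T_\ell,\qquad
T_\ell=p^{-|\ell|}\iint_{(\Z_p^\times)^2}\e\bigl(p^{N(\ell)-s}G_\ell(x,y)\bigr)\,dx\,dy,
\end{equation}
where $G_\ell=p^{-N(\ell)}f(p^{l_1}x,p^{l_2}y)\in\Z_p[x,y]$ is congruent to $f_\ell$ mod $p$.

\subsection*{The terms with $N(\ell)\le s-2$}
Put $L=s-N(\ell)\ge2$ and divide $(\Z_p^\times)^2$ into residue classes $(x_0,y_0)$ mod $p$. If a partial derivative of $\bar f_\ell$ is nonzero at $(x_0,y_0)$, that class contributes nothing, by the case $\mu=0$ of Proposition \ref{hua} in the corresponding variable. In particular $T_\ell=0$ when $f_\ell$ is a monomial.

Otherwise $\ell=j\ell_0$, where $j\ge1$ and $\ell_0=(a,b)$ is one of finitely many primitive weights. Write $N_0=N(\ell_0)$. Euler's identity
\[
ax\,\partial_xf_\ell+by\,\partial_yf_\ell=N_0f_\ell
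\]
shows that a class can contribute only if $y_0$ is a multiple zero of $\bar f_\ell(x_0,\cdot)$. Let $k$ be the largest multiplicity of a root of $f_{\ell_0}$. If $k=1$, then $T_\ell=0$. If $k\ge2$, there are at most $\deg f$ such $y_0$ for each $x_0$, and Proposition \ref{hua} applies in $y$ with $\mu+1\le k$. Hence
\[
T_{j\ell_0}\ \lesssim\ p^{-j|\ell_0|-(s-jN_0)/k}\ =\ p^{-s/h}\,p^{-\delta j-\eta(s-jN_0)},
\]
where
\[
\delta=|\ell_0|-\frac{N_0}{h}\ge0,\qquad \eta=\frac1k-\frac1h\ge0
\]
by \eqref{H} and (A). We sum over $1\le j\le(s-2)/N_0$. The result is always $O(s\,p^{-s/h})$. Under (C), one of $\delta,\eta$ is positive, and comparison with a geometric series gives $O(p^{-s/h})$.

\subsection*{The terms with $N(\ell)\ge s-1$}
We claim that each of these terms satisfies
\begin{equation}\label{each}
T_\ell\lesssim p^{-s/h}.
\end{equation}
If $N(\ell)\ge s$, this follows from $|T_\ell|\le p^{-|\ell|}$ and \eqref{H}. If $N(\ell)=s-1$, then
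\[
T_\ell=p^{-|\ell|-2}\sum_{x,y\in\F_p^*}e_p(f_\ell(x,y)).
\]

Suppose first that $f_\ell=cx^\alpha y^\beta$. By symmetry we may take $\beta\ge1$, and then Proposition \ref{finite}(a) gives $T_\ell\lesssim p^{-|\ell|-1/\beta}$. All the other monomials of $f$ have $\ell$-weight at least $s$. So every monomial of $f$ has weight at least $s$ with respect to $\ell'=(l_1,l_2+1/\beta)$. By \eqref{H},
\begin{equation}\label{shift}
s\le N(\ell')\le h\,(|\ell|+1/\beta),
\end{equation}
and \eqref{each} follows.

Suppose next that $f_\ell$ is not a monomial. If $h\ge2$, Proposition \ref{finite}(b) gives $T_\ell\lesssim p^{-|\ell|-1/2}$. If $h<2$, the roots are simple by (A), and $N(\ell)<2|\ell|$ by \eqref{H}, so it gives $T_\ell\lesssim p^{-|\ell|-1}$. In both cases $T_\ell\lesssim p^{-|\ell|-1/h}$. Since $|\ell|\ge(s-1)/h$, the claim is proved.

\subsection*{Counting the terms}
Let $n_0=\lceil(s-1)/h\rceil$. By \eqref{H}, every $\ell$ with $N(\ell)\ge s-1$ has $|\ell|=n_0+j$ for some $j\ge0$. Then $|T_\ell|\le p^{-n_0-j}\le p^{1-j}p^{-s/h}$. Together with \eqref{each}, this gives
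\[
T_\ell\lesssim2^{-j}p^{-s/h}.
\]
There are at most $n_0+j\le s+j$ such $\ell$ for each $j$, so these terms sum to $O(s\,p^{-s/h})$.

Now assume (B). The point $(h,h)$ lies in the interior of $\Gamma(f)$ or in the interior of an edge, possibly unbounded. No edge is parallel to the bisectrix. Hence there are fixed real numbers $u\ne v$ such that both points $(h,h)\pm(u,v)$ lie in $\Gamma(f)$. Evaluating $\ell$ at these two points, we find
\[
|ul_1+vl_2|\ \le\ h|\ell|-N(\ell)\ \le\ h(n_0+j)-(s-1)\ \le\ h(j+1).
\]
Since $l_2=n_0+j-l_1$ and $u\ne v$, this confines $l_1$ to an interval of length $O(j+1)$. So there are only $O(j+1)$ terms for each $j$, and their total is
\[
\lesssim\ \sum_{j\ge0}(j+1)2^{-j}p^{-s/h}\ \lesssim\ p^{-s/h}.
\]
Theorem \ref{basic} follows. \qed

\section{Proof of Theorem \ref{cov}}\label{sec:cov}

\begin{lemma}\label{shear}
Let $f$ be a transform, let $\ell=(a,b)$ be primitive with $a\le b$, and let $\xi$ be a root of $f_\ell$ of multiplicity $k\ge h$. Then $a=1$, and at least one of the following holds.
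\begin{itemize}
\item[(i)] $k=h$ and $\phi\in\mathcal E$.
\item[(ii)] $\xi\in\Q$, and for the transform $\tilde f(x,y)=f(x,y+\xi x^b)$, the form $\tilde f_\ell$ is divisible by $y^k$ and $(N_f(\ell)-bk,\,k)$ is a vertex of $\Gamma(\tilde f)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{factor} and \eqref{H}, $abk\le N(\ell)\le k(a+b)$. Thus $(a-1)(b-1)\le1$, and $a=1$ because $a$ and $b$ are coprime.

If $\xi\notin\Q$, a conjugate of $\xi$ is a second root of multiplicity $k$. Hence
\[
2bk\le N(\ell)\le h(1+b)\le2bk .
\]
Equality holds throughout, so $b=1$, $k=h$, and $f_{(1,1)}=cQ^k$ with $Q$ an irreducible quadratic form. This is the homogeneous part of $f$ of lowest degree. It differs from that of $\phi$ by a substitution in $GL_2(\Q)$, so (i) holds.

If $\xi\in\Q$, the shear preserves $\ell$-weights, so $\tilde f_\ell(x,y)=f_\ell(x,y+\xi x^b)$. This form is divisible by $y^k$ and by no higher power of $y$. The lowest point of the corresponding face of $\Gamma(\tilde f)$ is therefore $(N_f(\ell)-bk,k)$, which gives (ii).
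\end{proof}

\subsection*{Nondegenerate critical points}
If the quadratic part of $\phi$ is nondegenerate, diagonalise it over $\Q$. Each $f_\ell$ is then $c_1x^2$, $c_2y^2$ or $c_1x^2+c_2y^2$. All roots are simple and the vertices are $(2,0)$ and $(0,2)$, so (A), (B) and (C) hold. From now on we assume that the quadratic part of $\phi$, and hence of every transform, is degenerate.

\subsection*{Condition (A)}
Consider the triples $(f,b,\xi)$ in which $f$ is a transform, $b$ is a positive integer, and $\xi$ is a root of $f_{(1,b)}$ of multiplicity $k>h$. If there are none, then $\phi$ itself satisfies (A), by Lemma \ref{shear} and the symmetry between $x$ and $y$.

Otherwise, every triple has $bk\le h(1+b)$ and $k\ge\lfloor h\rfloor+1$, so
\[
b\ \le\ \frac{h}{\lfloor h\rfloor+1-h}.
\]
Choose a triple with $b$ maximal. Since $k>h$, case (ii) of Lemma \ref{shear} applies, and it provides a transform $\tilde f$ with a vertex $(\alpha_0,k)$ on the face of weight $(1,b)$. We claim that $\tilde f$ satisfies (A).

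Suppose that $\ell'=(a',b')$ is primitive and that $\tilde f_{\ell'}$ has a root of multiplicity $k'>h$. Put $t=b'/a'$. If $t>b$, Lemma \ref{shear} gives $a'=1$, contradicting the maximality of $b$.

If $t\le b$, then $y^k$ divides $\tilde f_{\ell'}$. For $t=b$ this is part of (ii). For $t<b$, each exponent $(\alpha,\beta)$ of $\tilde f_{\ell'}$ satisfies
\[
\alpha+t\beta\le\alpha_0+tk\qquad\text{and}\qquad\alpha+b\beta\ge\alpha_0+bk,
\]
so $\beta\ge k$. Now \eqref{factor} gives $N_{\tilde f}(\ell')\ge b'k+a'b'k'>h(b'+a')$, contradicting \eqref{H}. This proves the claim.

\subsection*{Conditions (B) and (C)}
Assume that $\nu(\phi)=0$ and $\phi\notin\mathcal E$. Suppose that $(h,h)$ is a vertex for some transform. Then $h$ is an integer, and $\nu(\phi)=0$ forces $h=1$. The quadratic part then contains $xy$ but not both $x^2$ and $y^2$, so it is nondegenerate. We have excluded this, so every transform satisfies (B).

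Finally, let $f$ satisfy (A), and suppose that (C) fails at $\ell=(a,b)$. By symmetry we may take $a\le b$. Then $f_\ell$ has a root of multiplicity $k=h$, and $N(\ell)=h|\ell|$. Since $\phi\notin\mathcal E$, Lemma \ref{shear} gives a transform with the vertex $(h(1+b)-bh,\,h)=(h,h)$, which is impossible. Theorem \ref{cov} is proved. \qed

\section{Mordell's argument and the proofs of Propositions \ref{finite} and \ref{hua}}\label{sec:aux}

Let $X$ be a finite set and $F:X\to\F_p^q$ a map. For $c\in\F_p^q$ put $\Sigma(c)=\sum_{z\in X}e_p(c\cdot F(z))$. Let $K$ be the number of pairs $(z,z')$ with $F(z)=F(z')$. Orthogonality gives $\sum_c|\Sigma(c)|^2=p^qK$. Hence, if $|\Sigma(c')|=|\Sigma(c)|$ for at least $M$ vectors $c'$, then
\begin{equation}\label{mordell}
|\Sigma(c)|^2\le p^qK/M .
\end{equation}

\begin{proof}[Proof of Proposition \ref{finite}(a)]
The sum is zero for $k=1$, so let $k\ge2$. Take $X=\F_p^k$ and $F(y_1,\ldots,y_k)=(y_1^j+\cdots+y_k^j)_{1\le j\le k}$. If $c$ lists the nonconstant coefficients of $g$, then $|\Sigma(c)|=|\sum_ye_p(g(y))|^k$. By Newton's identities, $F(z)$ determines $z$ up to order, so $K\le k!\,p^k$.

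The polynomials $g(uy+v)$ with $u\ne0$ all have the same sum. Their two leading coefficients determine $(u,v)$ up to $k$ choices, so we may take $M=p(p-1)/k\ge p^2/(2k)$. Then \eqref{mordell} gives $|\Sigma(c)|^2\le2k\cdot k!\,p^{2k-2}\le k^{2k}p^{2k-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}(b)]
Write $P=f_\ell$, $\ell=(a,b)$ and $N=N(\ell)$, and let $p$ be large. Take $X=(\F_p^*)^2$ and $F=P$. Since $P(x,\cdot)$ is nonconstant for $x\ne0$, we have $K\lesssim p^3$. Since $P(t^ax,t^by)=t^NP(x,y)$, we have $\Sigma(t^N)=\Sigma(1)$ for $t\in\F_p^*$, so we may take $M=(p-1)/N$. Thus $\Sigma(1)\lesssim p^{3/2}$.

Now suppose that the roots are simple and that $N<2(a+b)$. By symmetry let $a\le b$. The axes contribute $O(p)$, so we may sum over $(\F_p^*)^2$ or over $\F_p^2$ as convenient. If $r=1$ in \eqref{factor}, then $P$ is a binomial. If $r\ge2$, then $2ab\le N<2(a+b)$, so $a=1$ and $\alpha+b(\beta+r)<2+2b$. There are then two possibilities. If $\beta+r=2$, completing the square in $y$ turns $P$ into a binomial $cx^\alpha(y^2-c'x^{2b})$. If $\beta+r\ge3$, then $b=1$, $\alpha=0$ and $\beta+r=3$, so $P$ is a cubic form with three distinct linear factors.

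For a binomial $c_1m_1+c_2m_2$, take $X=(\F_p^*)^2$ and $F=(m_1,m_2)$. The exponents of the two monomials lie on a line missing the origin, so they have a nonzero determinant $\Delta$. The map $F$ is an endomorphism of the group $X$, and its kernel lies in the set $x^\Delta=y^\Delta=1$. Hence $K\le\Delta^2p^2$. Scaling $x$ and $y$ shows that $\Sigma$ takes the same value at all the vectors $(c_1m_1(z),c_2m_2(z))$ with $z\in X$. So we may take $M=(p-1)^2/\Delta^2$, and \eqref{mordell} gives $O(p)$.

For the cubic form, take $X=\F_p^2$ and $F=(x^3,x^2y,xy^2,y^3)$, so that $K\le9p^2$. The sum is constant on the $GL_2(\F_p)$-orbit of $P$. A matrix fixing $P$ permutes its three zeros in $\mathbb P^1(\overline{\F}_p)$, and this permutation determines the matrix up to a cube root of unity. So we may take $M=|GL_2(\F_p)|/18\gtrsim p^4$, and \eqref{mordell} again gives $O(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hua}]
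Suppose that $\mu=0$. For $t\in\Z_p$ we have
\[
g(y+p^{L-1}t)\equiv g(y)+p^{L-1}t\,g'(y)\pmod{p^L},
\]
and $g'(y)$ is a unit on $y_0+p\Z_p$. Translating by $p^{L-1}t$ and averaging over $t$ shows that the integral is zero.

For $\mu\ge1$ we use induction on $L$. Put $k=\mu+1$ and write
\[
g(y_0+py)-g(y_0)=\sum_{j\ge1}c_jp^jy^j=p^\rho g_1(y),
\]
with $c_j\in\Z_p$, $g_1\in\Z_p[y]$ and $\bar g_1\ne0$. By hypothesis $c_k$ is a unit, so $1\le\rho\le k$. Also $\bar g_1$ is nonconstant, of degree at most $\rho\le k<p$. The integral to be estimated has modulus $p^{-1}|J|$, where
\[
J=\int_{\Z_p}\e(p^{-L'}g_1(y))\,dy,\qquad L'=L-\rho .
\]

We claim that $|J|\le2\mu\,p^{-L'/k}$. This is trivial for $L'\le0$. For $L'=1$ it follows from Proposition \ref{finite}(a), since $k\le2\mu$. For $L'\ge2$, apply the induction hypothesis or the case $\mu=0$ on each residue class. The orders of vanishing of $\bar g_1'$ add up to at most $\mu$, so the claim follows. Finally, $p^{-1}p^{-L'/k}\le p^{-L/k}$ because $\rho\le k$.
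\end{proof}

\end{document}
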